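# A Quadratic Adaptivity Gap for Testing Graph Blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dense graph model, every test with $q$ queries can be made non-adaptive using $O(q^2)$ queries. We show that this loss is necessary, up to logarithmic factors, for a simple hereditary property whose complexity depends only on the distance parameter $\varepsilon$. The property is that the vertices can be labeled by integers so that two vertices are adjacent exactly when their labels differ by one. It has an adaptive one-sided test with $O(\varepsilon^{-1}\log^3\varepsilon^{-1})$ queries, while every non-adaptive test needs $\Omega(\varepsilon^{-2}/\log^2\varepsilon^{-1})$ queries.

We also show that for every fixed graph $H$, being a disjoint union of blow-ups of $H$ is testable with an optimal $O(\varepsilon^{-1})$ adaptive queries. For cycles, this proves the adaptive bound conjectured by Goldreich and Ron. Both algorithms treat the rows of the adjacency matrix as huge objects and test locally for bounded support.

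## 1 Introduction

A property test [GGR98] reads a few parts of its input and decides whether the input has a given property or is far from having it. In the dense graph model the input is an adjacency matrix, and adaptivity has limited power: a test with $q$ queries can be replaced by one that reads a random induced subgraph on $O(q)$ vertices [AFKS00, GT03]. Whether the resulting quadratic loss is necessary is a basic question about the model. It has been studied for bipartiteness [BT04, GR10, BL10], and is raised for other natural properties in [BS23].

Goldreich and Ron [GR11] proved the first polynomial gaps for graph properties. They tested collections of cliques and collections of bicliques with $\widetilde O(\varepsilon^{-1})$ adaptive queries, and gave non-adaptive lower bounds of $\Omega(\varepsilon^{-4/3})$ and $\Omega(\varepsilon^{-3/2})$ respectively. They conjectured that collections of blow-ups of a $t$-cycle exhibit a gap of $\widetilde O(\varepsilon^{-1})$ against $\Omega(\varepsilon^{-2+2/t})$. They proved the lower bound, but obtained the adaptive test only under a promise on the input.

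Goldreich and Wigderson [GW21] later obtained a nearly quadratic gap for specially constructed properties whose complexity grows with the number of vertices. For complexities that depend only on $\varepsilon$, the largest exponent of a gap known to us is still $3/2$. Here we raise it to $2$.

Our starting point is the support test of Adar, Fischer and Levi [AFL23] in the Huge Object model, where one samples long strings and queries a few bits of each. Their adaptive algorithm keeps a set of provably distinct strings, routes every new sample to one of them, and compares the two at random coordinates. A blow-up of a small graph has few distinct rows, so this idea applies to each connected component. The difficulties are that the components are unknown, that their sizes vary widely, and that a far input need not have meaningful components at all.

### 1.1 Definition of the model

The input is a simple graph $G$ on a set $V$ of $n$ vertices. A query returns an entry $A(u,w)$ of its adjacency matrix. An algorithm is *non-adaptive* if it chooses all queries before receiving any answer.

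**Definition 1.1 ($\varepsilon$-test).** A graph is *$\varepsilon$-far* from a property $\mathcal P$ if more than $\varepsilon n^2$ entries of $A$ must be changed to obtain a graph in $\mathcal P$. An *$\varepsilon$-test* accepts every member of $\mathcal P$, and rejects every $\varepsilon$-far graph, each with probability at least $2/3$. It is *one-sided* if it never rejects a member of $\mathcal P$.

**Definition 1.2 (Blow-ups).** A graph $G$ is a *blow-up* of $H$ if there is a map $\phi:V\to V(H)$, not necessarily onto, such that $u,w$ are adjacent exactly when $\phi(u),\phi(w)$ are. We denote by $\mathcal B(H)$ the property of being a disjoint union of blow-ups of $H$.

**Definition 1.3 (Path blow-ups).** We denote by $\mathcal L$ the property of being a blow-up of some path. Equivalently, there is $\phi:V\to\mathbb Z$ such that $A(u,w)=1$ exactly when $|\phi(u)-\phi(w)|=1$.

Throughout, $\varepsilon$ is smaller than a suitable constant. Upper bounds hold for every $n$, and lower bounds hold for all $n$ that are large enough in terms of $\varepsilon$.

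### 1.2 Summary of our results

**Table of results.** The new bounds are marked with a star. In the first three rows the hidden constants may depend on $H$ or $t$.

| Property | Adaptive | Non-adaptive |
|---|---|---|
| $\mathcal B(K_2)$, bicliques | $\widetilde O(\varepsilon^{-1})$ [GR11], $\Theta(\varepsilon^{-1})$ ★ | $\Omega(\varepsilon^{-3/2})$ [GR11] |
| $\mathcal B(C_t)$, $t\ge5$ | $\Theta(\varepsilon^{-1})$ ★ | $\Omega(\varepsilon^{-2+2/t})$ [GR11] |
| $\mathcal B(H)$, any fixed $H$ | $\Theta(\varepsilon^{-1})$ ★ | $O(\varepsilon^{-2})$ ★ |
| $\mathcal L$ | $O(\varepsilon^{-1}\log^3\varepsilon^{-1})$ ★ | $\Omega(\varepsilon^{-2}/\log^2\varepsilon^{-1})$ ★, $O(\varepsilon^{-2}\log^6\varepsilon^{-1})$ ★ |

**A quadratic gap.** The adaptive complexity of $\mathcal L$ is $\widetilde\Theta(\varepsilon^{-1})$ and its non-adaptive complexity is $\widetilde\Theta(\varepsilon^{-2})$ (Theorems 5.1 and 9.5, with Section 4). The upper bounds are one-sided and the lower bounds allow two-sided error. Hence the general transformation is optimal up to logarithmic factors, even for hereditary properties of nearly the lowest possible complexity.

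**The Goldreich–Ron conjecture.** Theorem 8.1 gives an $O(\varepsilon^{-1})$ test for every $\mathcal B(H)$, with no promise and no logarithmic factors. This establishes the conjectured gap for every $t$. It also extends the $O(\varepsilon^{-1})$ test of Avigad and Goldreich [AG11] from a single blow-up to arbitrary collections. The conjecture further asks for a non-adaptive test that matches the lower bound for each fixed $t$. We do not prove that part.

### New tools

**Cores.** A core is a set of vertices no part of which can be cheaply detached and repaired. We give every vertex a score according to the best core containing it, and show that the average score is at least the distance from the property. This lets us analyze a single exploration without reconciling different explorations. The argument is related to the trimming step in expander decompositions [SW19].

**Fishing without a threshold.** The fishing expedition of [AFL23] repeats a subroutine until its success probability appears to be below a given threshold. Here the right threshold depends on the starting vertex and is unknown. We let the observed waiting times determine it, which avoids the logarithmic cost of trying all thresholds.

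### 1.3 Open problems

**Non-adaptive tests for a fixed graph.** What is the non-adaptive complexity of $\mathcal B(H)$, and in particular of $\mathcal B(C_t)$?

**Logarithmic factors.** Is there a graph property whose gap is quadratic up to a constant factor?

## 2 Preliminaries

### 2.1 Common notations

For $X\subseteq V$ we write $\mu(X)=|X|/n$ and $\int_X f=\frac1n\sum_{u\in X}f(u)$. The neighborhood of $u$ is $N(u)$, and we set
$$\deg u=\mu(N(u)),\qquad d(u,w)=\mu(N(u)\triangle N(w)),\qquad e(X,Y)=\int_X\mu(N(u)\cap Y).$$
To *draw* a vertex is to choose it uniformly and independently from $V$.

**Definition 2.1 (Closed property).** A property is *closed* if it contains the one-vertex graph and is preserved by disjoint unions and by blow-ups. In particular it is preserved by taking induced subgraphs. Its *width* is the supremum of the number of distinct neighborhoods in a connected member.

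The property $\mathcal B(H)$ is closed and has width at most $|V(H)|$. The property $\mathcal L$ is closed and has infinite width.

Fix a closed property $\mathcal P$. For $C\subseteq V$, let $\Delta(C)$ be the least number of entries that must be changed to bring $G[C]$ into $\mathcal P$, divided by $n^2$. Closure under disjoint unions gives, for $C\subseteq U$,
$$\Delta(U)\le\Delta(U\setminus C)+\Delta(C)+2e(C,U\setminus C).\tag{1}$$

### 2.2 Technical components

#### Cores

Given $U\subseteq V$, let $\sigma(X)=3\mu(X\cap U)-\mu(X\setminus U)$. For $C\subseteq U$ let
$$\partial(C)=3e(C,U\setminus C)-e(C,V\setminus U)=\int_C\sigma(N(u)\setminus C).$$

**Definition 2.2 (Core).** For $\theta>0$, a nonempty set $U$ is a *$\theta$-core* if every $C\subseteq U$ satisfies
$$\Delta(C)+\partial(C)\ge\theta\mu(C).$$
The *score* $\theta(v)$ is the largest $\theta$ for which $v$ lies in a $\theta$-core, or $0$ if there is none.

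Applying the definition to a single vertex gives the following.

**Observation 2.3.** Every vertex $u$ of a $\theta$-core $U$ satisfies $\sigma(N(u))\ge\theta$. Hence $\mu(N(u)\cap U)\ge\frac14\deg u$, $\deg u\ge\theta/3$, and $\theta\le3$.

**Lemma 2.4 (Average score).** $\int_V\theta(v)\ge\Delta(V)$.

#### Fishing without a threshold

**Definition 2.5 (Process of depth $h$).** A *process* has states, some of which are goals. At a non-goal state $x$ we may perform independent, identically distributed trials. Each succeeds with probability $p(x)$ and then outputs a state. The process has *depth $h$* if every sequence of successes from the initial state reaches a goal within $h$ steps.

**Lemma 2.6 (Fishing).** There is an algorithm that, on every process of depth $h$, performs at most $3^h$ trials in expectation. If $\pi\le1$ and $p(x)\ge\pi$ for every reachable non-goal state $x$, then it reaches a goal with probability at least $4^{-h}\pi$. The algorithm does not know $\pi$.

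The two lemmas are proved in Sections 6 and 7.

## 3 Overview of our proofs

**Non-adaptive lower bound (Theorem 5.1).** We hide many double covers of a cycle in the graph, in the manner of [GR11], and delete one edge from each cover. Depending on a secret bit, what remains is either one long path, or a path together with a cycle. The secret stays hidden unless, in some cover, the queries cross every boundary between consecutive layers. For cycles of logarithmic length this requires nearly $\varepsilon^{-2}$ queries.

**Adaptive upper bound for bounded width (Theorem 8.1).** From a random vertex $v$ we grow a connected set $R$ of representatives. A sampled neighbor of $R$ is routed to a representative according to its adjacencies to $R$, and their rows are compared. Every difference increases the number of distinct rows in $G[R]$. If differences are hard to find, then the neighborhood of a suitable part of $R$ is nearly an isolated blow-up, which cannot happen in a core. Differences are therefore found at a rate of $\Omega(\theta(v))$ per query. Lemma 2.6 turns this into an attempt of constant expected cost that rejects with probability $\Omega(\theta(v))$.

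**Adaptive upper bound for paths (Theorem 9.5).** Now the number of representatives is unbounded, so we cannot afford to compare a sample with all of them. Four representatives suffice to orient the path. After finding them, we walk in both directions using a constant number of queries per draw. A ball-growing argument shows that the walk soon covers an interval of layers whose two ends are cheap to cut. Inside a core, such an interval must contain many errors, and we find one by checking each layer at its own scale.

## 4 Quick bounds from previous results

**Proposition 4.1 ([AFKS00, GT03]).** A graph property that has an $\varepsilon$-test with $q$ queries has a non-adaptive $\varepsilon$-test with $O(q^2)$ queries. One-sided error is preserved.

Together with Theorems 8.1 and 9.5, this gives the non-adaptive upper bounds in the table. The adaptive lower bounds are standard.

**Proposition 4.2.** Every $\varepsilon$-test for $\mathcal L$, or for a fixed closed property of finite width, makes $\Omega(\varepsilon^{-1})$ queries.

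*Proof.* The members of such a property are $h$-colorable for a fixed $h$. For large $n$, a clique on $\lceil\sqrt{2h\varepsilon}\,n\rceil$ vertices together with isolated vertices is therefore $\varepsilon$-far. Place the clique at random. Each query that the test makes on the empty graph hits the clique with probability $O(h\varepsilon)$. Hence $\Omega(1/(h\varepsilon))$ queries are needed to tell the two graphs apart. ∎

## 5 Nearly quadratic lower bound for non-adaptive tests

**Theorem 5.1.** Every non-adaptive $\varepsilon$-test for $\mathcal L$ makes $\Omega(\varepsilon^{-2}/\log^2\varepsilon^{-1})$ queries, even if it has two-sided error.

**Definition 5.2 (The distribution $D_F$).** Fix $m\ge2$, $t\ge5$ and $F\subseteq\{0,1\}^2$. Give every vertex an independent uniform label $(c,i,s)\in[m]\times\mathbb Z_t\times\{0,1\}$. The edges are the following.

- The labels $(c,i,s)$ and $(c,i+1,s)$ are adjacent for $0\le i\le t-2$.
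- The labels $(c,t-1,s)$ and $(c,0,s')$ are adjacent when $(s,s')\in F$.

Let $F'=\{(s,1-s'):(s,s')\in F\}$.

**Lemma 5.3.** For every fixed set of $q$ queries, the variation distance between the answers under $D_F$ and under $D_{F'}$ is at most $m\left(8q/(mt)^2\right)^{t/2}$.

*Proof.* Let $L_{c,i}$ be the set of vertices whose labels begin with $(c,i)$. Say that $(c,i)$ is *crossed* if a queried pair joins $L_{c,i}$ to $L_{c,i+1}$.

Condition on the sets $L_{c,i}$, and suppose that every $c$ has an uncrossed pair $(c,i_c)$. If $i_c\le t-2$, flip the last label coordinate of all vertices in $L_{c,0},\ldots,L_{c,i_c}$. If $i_c=t-1$, flip nothing for this $c$. This bijection preserves the uniform distribution on the last coordinates, and it turns the answers under $F$ into the answers under $F'$. The variation distance is thus at most the probability that some $c$ has all of its $t$ pairs crossed.

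Fix $c$ and let $p=1/(mt)$. Reveal the memberships of a vertex in $L_{c,0},\ldots,L_{c,t-1}$ one by one. Each has conditional probability at most $p/(1-(t-1)p)\le2p$. Crossing is an increasing event, so we may replace these sets by independent ones that contain each vertex independently with probability $2p$. Each pair $(c,i)$ is then crossed with probability at most $8qp^2$. By Lemma A.3, all are crossed with probability at most $(8qp^2)^{t/2}$. A union bound over $c$ completes the proof. ∎

*Proof of Theorem 5.1.* Take $F=\{(0,1)\}$, so that $F'=\{(0,0)\}$. Under $D_F$ the labels of each $c$ form a path, and the graph is always in $\mathcal L$. Under $D_{F'}$ the labels $(c,i,0)$ form an induced $t$-cycle. This cycle is not in $\mathcal L$, since it is connected, has distinct neighborhoods, and is not a path.

For large $n$, with probability at least $0.99$ every label is given to at least $n/(4mt)$ vertices. Assume this, fix $c$, and choose a random vertex of each label on its cycle. Any repair must change a pair of the chosen vertices, and a fixed pair is chosen with probability at most $(4mt/n)^2$. The repair therefore changes at least $(n/(4mt))^2$ pairs for each $c$. The distance from $\mathcal L$ is thus at least $1/(8mt^2)$.

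Set $t=2\lceil\log_2m\rceil+8$, with $m$ maximal subject to $8mt^2<\varepsilon^{-1}$. Then $mt=\Theta(\varepsilon^{-1}/\log\varepsilon^{-1})$. If $q\le(mt)^2/16$, the bound of Lemma 5.3 is at most $1/16$, and this persists when the query set is random. A test must distinguish the two distributions with advantage at least $1/3-0.01$, a contradiction. ∎

For a fixed $t$, the choice $F=\{(0,0),(1,1)\}$ gives blow-ups of $C_t$, while $F'$ gives blow-ups of $C_{2t}$. The same proof with $m=\Theta(\varepsilon^{-1})$ then recovers the $\Omega(\varepsilon^{-2+2/t})$ bound of [GR11] for $\mathcal B(C_t)$.

## 6 Cores and local support tests

### 6.1 The average score

*Proof of Lemma 2.4.* Suppose otherwise. Choose $\gamma>0$ such that $\omega(v)=\theta(v)+\gamma$ satisfies $\int_V\omega<\Delta(V)$. Let $U$ maximize
$$\Phi(U)=\Delta(U)-e(U,V\setminus U)-\int_U\omega.$$
Since $\Phi(V)>0=\Phi(\emptyset)$, the set $U$ is nonempty. For every $C\subseteq U$, maximality and (1) give
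$$0\le\Phi(U)-\Phi(U\setminus C)\le\Delta(C)+3e(C,U\setminus C)-e(C,V\setminus U)-\int_C\omega.$$
Let $v$ minimize $\omega$ over $U$. The inequality shows that $U$ is an $\omega(v)$-core. Hence $\theta(v)\ge\omega(v)$, a contradiction. ∎

### 6.2 Representatives

Fix a vertex $v$ of positive degree. A *state* is a set $R\ni v$ such that $G[R]$ is connected. The *signature* of a vertex $u$ is $N(u)\cap R$. Let $\tau(R)$ be the number of distinct signatures of members of $R$.

If some member of $R$ has the same signature as $u$, let $\bar u$ be the first such member and put $d_R(u)=d(u,\bar u)$. Otherwise call $u$ *new* and put $d_R(u)=1$.

**Observation 6.1.** Let $u$ have a neighbor in $R$. If $u$ is new, let $R^+=R\cup\{u\}$. If it is not new and $w\in N(u)\triangle N(\bar u)$, let $R^+=R\cup\{u,w\}$. In both cases $R^+$ is a state and $\tau(R^+)>\tau(R)$.

*Proof.* The set $R^+$ is connected because $u$ has a neighbor in $R$, and in the second case $w$ is adjacent to $u$ or to $\bar u$. Choose one member of $R$ for each old signature, including $\bar u$ in the second case. These members keep distinct signatures with respect to $R^+$, and $u$ differs from all of them. ∎

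For $r\in R$, define
$$S_r=N(v)\cup N(r),\qquad\rho_r=\mu(S_r),\qquad\lambda_r=\int_{S_r}\min\{1,d_R(u)/\rho_r\}.$$

**Lemma 6.2.** Suppose that $v$ lies in a $\theta$-core $U$, that $G[R]\in\mathcal P$, and that $|R|\le k$. Then some $r\in R$ has $\lambda_r\ge\theta/(1000k)$.

*Proof.* Let $\lambda=\max_r\lambda_r$. Call $r\in R$ *anchored* if $\mu(N(r)\cap U)\ge\frac18\deg r$. By Observation 2.3, $v$ is anchored. Let $\rho\ge\deg v$ be the largest degree of an anchored vertex. Let $W$ be the union of the neighborhoods of all $r\in R$ with $\deg r\le\rho$. Then $\mu(W\cap U)\ge\rho/8$.

Each of these vertices $r$ has $\rho_r\le2\rho$, so
$$\int_W\min\{1,d_R(u)/(2\rho)\}\le k\lambda.$$
Let $W'=\{u\in W:d_R(u)>\rho/10\}$, which includes all new vertices of $W$. Let $C=(W\setminus W')\cap U$. Then
$$\mu(W')\le20k\lambda,\qquad\int_Cd_R\le2\rho k\lambda.\tag{2}$$

We claim that $\deg\bar u\le\rho$ for every $u\in C$. Otherwise $d(u,\bar u)<\frac1{10}\deg\bar u$, and Observation 2.3 gives
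$$\mu(N(\bar u)\cap U)\ge\tfrac14\deg u-d(u,\bar u)\ge\tfrac14\deg\bar u-\tfrac54d(u,\bar u)\ge\tfrac18\deg\bar u.$$
So $\bar u$ is anchored, contradicting the choice of $\rho$.

It follows that $N(\bar u)\subseteq W$ for all $u\in C$. Since $(W\cap U)\setminus C\subseteq W'$, we get from (2) that
$$e(C,U\setminus C)\le2\rho k\lambda+20k\lambda\,\mu(C).$$

Next, consider the graph on $C$ with entries $A(\bar u,\bar w)$. It is a blow-up of $G[R]$, so it is in $\mathcal P$. Since $w$ and $\bar w$ have the same signature, $A(\bar u,\bar w)=A(\bar u,w)$. Hence $\Delta(C)\le\int_Cd_R\le2\rho k\lambda$. The core inequality now gives
$$\theta\mu(C)\le8\rho k\lambda+60k\lambda\,\mu(C).$$

If $20k\lambda\le\rho/16$, then $\mu(C)\ge\rho/16$, and so $\theta\le188k\lambda$. Otherwise $\theta\le3\deg v\le3\rho<960k\lambda$. ∎

### 6.3 A single trial

> **Algorithm 1: a trial of length $b$ at a state $R$**
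>
> Choose $r\in R$ uniformly. Repeat the following round, and **fail** if it requires more than $b$ draws in total.
>
> 1. Draw vertices until one of them, $u$, lies in $S_r$. Query its signature. If $u$ is new, **succeed** with $R\cup\{u\}$.
> 2. Draw vertices until one of them, $w$, lies in $(N(u)\triangle N(\bar u))\cup S_r$. If $w\in N(u)\triangle N(\bar u)$, **succeed** with $R\cup\{u,w\}$.

Given $G[R]$, a trial uses $O(b|R|)$ queries, including those needed to learn the subgraph induced by its output.

**Lemma 6.3.** Under the assumptions of Lemma 6.2, a trial of length $b\ge4/\deg v$ succeeds with probability at least $\min\{1,b\theta\}/(64000k^2)$.

*Proof.* With probability at least $1/k$ the trial chooses the vertex $r$ of Lemma 6.2. Assume this, and ignore the limit on draws for now. Given $u$, a round succeeds with probability at least
$$\frac{d_R(u)}{d_R(u)+\rho_r}\ge\tfrac12\min\{1,d_R(u)/\rho_r\}.$$
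Averaging over $u\in S_r$, it succeeds with probability at least $\lambda_r/(2\rho_r)$.

Let $K=\lfloor b\rho_r/4\rfloor$. Since $b\rho_r\ge4$, we have $K\ge b\rho_r/8$. By Lemma A.1, one of the first $K$ rounds succeeds with probability at least $\frac12\min\{1,b\lambda_r/16\}$.

The time needed to hit a set is independent of the element that is hit. Thus, conditioned on the vertices at which the steps stop, every round takes at most $2/\rho_r$ draws in expectation. By Markov's inequality, the first $K$ rounds fit within $b$ draws with conditional probability at least $1/2$. The success probability is therefore at least $\frac1{4k}\min\{1,b\theta/(16000k)\}$. ∎

## 7 Fishing without a threshold

The algorithm for Lemma 2.6 carries an integer budget $B$. It starts at the initial state with $B=1$.

> **Algorithm 2: fishing at a state $x$ with budget $B$**
>
> 1. If $x$ is a goal, report it.
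> 2. Perform $B$ trials at $x$. If all of them fail, give up.
> 3. Perform fresh trials at $x$ until one succeeds. Let $g$ be their number and $x'$ the output of the last one.
> 4. Continue at $x'$ with budget $B+2g$.

*Proof of Lemma 2.6.* Suppose that every sequence of successes from $x$ reaches a goal within $j$ steps. We show by induction on $j$ that the expected number of trials is at most $(3^j-1)B$. Under the assumption on $\pi$, we also show that a goal is reached with probability at least $4^{-j}\min\{1,B\pi\}$. Both claims hold at a goal, so assume that $x$ is not a goal and let $p=p(x)$.

If $p=0$, the number of trials is $B$. Otherwise Step 3 is reached with probability at most $\min\{1,Bp\}$, and $\mathrm E[g]=1/p$. The expected number of trials is then at most
$$B+\min\{1,Bp\}\left(\frac1p+(3^{j-1}-1)\Big(B+\frac2p\Big)\right)\le2B+3(3^{j-1}-1)B=(3^j-1)B.$$

For the second claim we may assume $\pi>0$. By Lemma A.1, Step 3 is reached with probability at least $\frac12\min\{1,Bp\}$, and then $2g\ge1/p$ with probability at least $1/2$. In this case the new budget is at least $\max\{B,1/p\}$. A goal is thus reached with probability at least
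$$4^{-j}\min\{1,Bp\}\cdot\min\{1,\pi\max\{B,1/p\}\}.$$
If $Bp\ge1$, this equals $4^{-j}\min\{1,B\pi\}$. If $Bp<1$, it equals $4^{-j}Bp\cdot\pi/p=4^{-j}B\pi$, because $\pi\le p$. ∎

## 8 Optimal adaptive test for bounded width

**Theorem 8.1.** Every closed property of width $h<\infty$ has a one-sided $\varepsilon$-test with $O(h^312^h\varepsilon^{-1})$ queries. In particular, $\mathcal B(H)$ has a one-sided $\varepsilon$-test with $O(\varepsilon^{-1})$ queries for every fixed $H$.

> **Algorithm 3: a single attempt**
>
> 1. Draw two vertices $v,x$. If they are not adjacent, stop.
> 2. Draw vertices until a neighbor of $v$ appears. Let $b$ be eight times the number of these draws.
> 3. Run Algorithm 2 from the state $\{v\}$, using trials of length $b$. The goals are the states $R$ with $G[R]\notin\mathcal P$. **Reject** if a goal is reached.

*Proof.* A graph in $\mathcal P$ is never rejected, since all of its induced subgraphs are in $\mathcal P$. By Observation 6.1 every success increases $\tau$, and a non-goal state has $\tau\le h$. The process therefore has depth $h$, and its reachable non-goal states have at most $2h$ vertices.

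Fix $v$ of positive degree. Step 2 is reached with probability $\deg v$, and then $\mathrm E[b]=8/\deg v$. By Lemma 2.6, the expected number of queries in an attempt is $O(h3^h)$.

Now suppose that $\theta=\theta(v)>0$. By Lemma A.1, with probability at least $\frac12\deg v$ we reach Step 3 with $b\ge4/\deg v$. Lemmas 6.3 and 2.6 then bound the rejection probability from below by
$$\frac{\deg v}{2}\cdot4^{-h}\cdot\frac{\min\{1,4\theta/\deg v\}}{64000(2h)^2}=\Omega(h^{-2}4^{-h}\theta),$$
where we used $\deg v\ge\theta/3$. By Lemma 2.4, an attempt rejects an $\varepsilon$-far graph with probability $\Omega(h^{-2}4^{-h}\varepsilon)$.

Repeat the attempt $O(h^24^h\varepsilon^{-1})$ times, so that an $\varepsilon$-far graph is rejected with probability at least $0.9$. Accept if no attempt rejects, or once the number of queries exceeds ten times our bound on its expectation. The rejection probability remains at least $0.8$. ∎

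## 9 Quasilinear adaptive test for path blow-ups

In this section $\mathcal P=\mathcal L$.

### 9.1 Additional building blocks

Let $r_1r_2r_3r_4$ be an induced path. For $0\le i\le5$, the *layer* $X_i$ consists of the vertices whose neighbors on this path are exactly those $r_j$ with $|i-j|=1$. Let $Z$ be the set of vertices that have a neighbor on the path and lie in none of these six layers.

Further layers are defined by choosing vertices $r_i\in X_i$ and setting
$$X_{i+1}=N(r_i)\setminus N(r_{i-2})\quad(i\ge5),\qquad X_{i-1}=N(r_i)\setminus N(r_{i+2})\quad(i\le0).$$
Membership in a layer can be decided with at most four queries. We write $x_i=\mu(X_i)$ and $P_j=X_{j-1}\cup X_{j+1}$.

**Observation 9.1.** The layers $X_{j-1}$ and $X_{j+1}$ are disjoint whenever both are defined. If $G\in\mathcal L$, then $Z$ is empty, all layers are pairwise disjoint, and $N(u)=P_j$ for every $u\in X_j$.

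*Proof.* For $1\le j\le4$ the first claim is immediate. For $j\ge5$ it follows from $X_{j-1}\subseteq N(r_{j-2})$, and the case $j\le0$ is symmetric.

Suppose that $\phi$ shows $G\in\mathcal L$. The vertices $r_1,\ldots,r_4$ have distinct neighborhoods, so their labels are distinct and consecutive. We may assume that $\phi(r_i)=i$. Then $Z=\emptyset$, and $X_i=\phi^{-1}(i)$ by induction. ∎

### 9.2 The algorithm

The following procedure receives a vertex $v$ and a parameter $0<\theta\le1$. Put
$$\eta=\theta/64,\qquad\ell=\lceil12\ln(72/\eta)\rceil,\qquad T=\lceil2\ell\eta^{-1}(2+\ln(8/\eta))\rceil.$$

> **Algorithm 4: exploration from $v$**
>
> 1. Starting from $R=\{v\}$, apply trials of length $\lceil12/\theta\rceil$ until $\tau(R)\ge4$. Stop at the first failure, and **reject** if ever $G[R]\notin\mathcal L$. Choose an induced path $r_1r_2r_3r_4$ in $R$ that contains $v$.
> 2. Draw $\lceil6/\theta\rceil$ vertices. **Reject** if one of them lies in $Z$.
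> 3. Choose $o\in\{0,\ldots,5\}$ uniformly. To *visit* an index $i$, draw vertices until $\ell$ draws have landed in $X_i$. Let $\hat x_i$ be $\ell$ divided by the number of draws. If $i\notin\{1,2,3,4\}$, let $r_i$ be the first vertex found in $X_i$.
>
>    Visit $o,o+1,\ldots$ until $T$ draws are used, and stop if the visit to $o$ is incomplete. Then visit $o-1,o-2,\ldots$ until $T$ more draws are used. Let $J$ be the set of completed indices.
> 4. For every power of two $\varrho\in[\eta,64]$, do the following. Let $J_\varrho$ consist of those $i\in J$ for which the estimates from index $o$ to index $i$, inclusive, sum to at most $\varrho$. For $j\in J_\varrho$ put
> $$s_j=2\sum_{i\in J_\varrho,\ |i-j|\le1}\hat x_i.$$
> Perform a Poisson number of independent *checks* at $j$, with mean $s_j^2/(\eta\varrho)$. A check has three steps.
>    - Draw $\lceil1/s_j\rceil$ vertices. Let $u$ be the first that lies in $X_j$, and end the check if there is none.
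>    - **Reject** if $u\in X_i$ for some $i\in J_\varrho\setminus\{j\}$ with $s_i\ge s_j$.
>    - Draw $\lceil1/s_j\rceil$ more vertices. **Reject** if one of them lies in $N(u)\triangle P_j$.

The path in Step 1 exists because $G[R]$ is then a connected blow-up of a path with at least four nonempty parts.

**Lemma 9.2.** Algorithm 4 never rejects a member of $\mathcal L$. It makes $O(\theta^{-1}\log^2(2/\theta))$ queries in expectation.

*Proof.* The first claim follows from Observation 9.1. Step 1 performs at most three trials, and Steps 1 to 3 together cost $O(T)$ queries.

For a fixed $\varrho$ we have $\sum_js_j\le12\varrho\le768$. Hence at most $768/s_j$ indices $i$ have $s_i\ge s_j$, and a check at $j$ costs $O(1/s_j)$ queries. The expected cost for this $\varrho$ is $O(\sum_js_j/(\eta\varrho))=O(\eta^{-1})$. There are $O(\log\eta^{-1})$ values of $\varrho$. ∎

### 9.3 Exploring a core

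Assume that $v$ lies in a $\theta$-core $U$. The vertices found during a visit are independent of its duration. We may therefore first generate all the $r_i$ as if there were no limit on draws, ending each direction at an empty layer, and generate the durations afterwards.

**Lemma 9.3.** Suppose that $\sigma(X_o)\ge\theta/4$. Then there is an interval $I=[a^-,a^+]$ containing $o$ and determined by the layers, for which the following hold with $\rho=\sum_{i\in I}x_i$.

1. Every $i\in I$ has $x_i\ge\eta$ and $\mu(X_i\cap U)\ge x_i/4$. Also $\rho\le18$.
2. Both $\sum_{i=o}^{a^+}1/x_i$ and $\sum_{i=a^-}^{o}1/x_i$ are at most $\eta^{-1}(2+\ln(8/\eta))$.
3. If $\rho\le8$, then both $x_{a^+}\sigma(X_{a^++1})$ and $x_{a^-}\sigma(X_{a^--1})$ are at most $3\eta\rho$.

*Proof.* Note that $x_o\ge\theta/12\ge\eta$. For $i\ge o$ let $y_i=x_o+\cdots+x_i$. Let $a^+$ be the first $i\ge o$ for which
$$\sigma(X_{i+1})\le0,\qquad\text{or}\qquad x_ix_{i+1}\le\eta y_i,\qquad\text{or}\qquad y_i>8.$$
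Define $a^-$ symmetrically.

For $o\le i<a^+$ we have $\sigma(X_{i+1})>0$ and $x_{i+1}>\eta y_i/x_i\ge\eta$. Hence $a^+$ is finite and $y_{a^+}\le9$. Since $\sigma(X)=4\mu(X\cap U)-\mu(X)$, this and the symmetric statement prove item 1.

For item 2, use $x_i/y_i\le\ln(y_i/y_{i-1})$ for $i>o$ to obtain
$$\sum_{i=o}^{a^+-1}\frac1{x_{i+1}}\le\frac1\eta\sum_{i=o}^{a^+-1}\frac{x_i}{y_i}\le\frac1\eta\Big(1+\ln\frac8\eta\Big),$$
and add $1/x_o\le1/\eta$.

If $\rho\le8$, then each endpoint satisfies one of the first two stopping conditions. Item 3 follows from $\sigma(X)\le3\mu(X)$. ∎

**Lemma 9.4.** There is an absolute constant $c>0$ such that, if $v$ lies in a $\theta$-core, then Algorithm 4 rejects with probability at least $c$.

*Proof.* **Reaching a good interval.** The trials of Step 1 have length at least $4/\deg v$ and are performed at states of size at most five. By Lemma 6.3, with constant probability Step 1 either rejects or finds its path. Fix such a path. If $\mu(Z)>\theta/6$, Step 2 rejects with constant probability, so assume otherwise.

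Write $v=r_j$. Then $N(v)\setminus Z=X_{j-1}\cup X_{j+1}$, and Observation 2.3 gives
$$\sigma(X_{j-1})+\sigma(X_{j+1})\ge\theta-3\mu(Z)\ge\theta/2.$$
With probability at least $1/6$, the choice of $o$ therefore satisfies the assumption of Lemma 9.3. Let $I$ and $\rho$ be as in that lemma, and note that $|I|\le18/\eta$.

By Lemma A.2, with probability at least $1/2$, the visits to all $i\in I$ would give $x_i/2\le\hat x_i\le2x_i$ if they were not limited. Each of them then takes at most $2\ell/x_i$ draws. By item 2 of Lemma 9.3 they are all completed.

Assume this, and consider the power of two $\varrho\in[2\rho,4\rho)$. It lies in $[\eta,64]$. We have $I\subseteq J_\varrho$, and for every $j\in I$,
$$s_j\ge\sum_{i\in I,\ |i-j|\le1}x_i\ge x_j\ge\eta.\tag{3}$$

**Measuring the errors.** For $j\in I$ and $u\in X_j$, let $\delta_j(u)=\mu(N(u)\triangle P_j)$. Put $f_j(u)=1$ if $u$ lies in some $X_i$ with $i\in J_\varrho\setminus\{j\}$ and $s_i\ge s_j$. Otherwise put $f_j(u)=\min\{1,\delta_j(u)/s_j\}$. Define
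$$E_j=s_j\int_{X_j}f_j,\qquad E=\sum_{j\in I}E_j.$$

By Lemma A.1 and (3), a check at $j$ finds a vertex $u$ with probability at least $x_j/(2s_j)$. This vertex is uniform in $X_j$, and the check then rejects with probability at least $f_j(u)/2$. So each check at $j$ rejects with probability at least $E_j/(4s_j^2)$. The number of rejecting checks is thus Poisson with mean at least $E/(4\eta\varrho)$.

It remains to prove that $E>\eta\rho/8$, since this mean is then at least $1/128$.

**Small errors contradict the core.** Suppose that $E\le\eta\rho/8$. For $j\in I$ let $Y_j=\{u\in X_j:f_j(u)<1\}$. These sets are pairwise disjoint by the definition of $f_j$, and
$$\mu(X_j\setminus Y_j)\le E_j/s_j,\qquad\int_{Y_j}\delta_j\le E_j.\tag{4}$$
Let $C_j=Y_j\cap U$ for $j\in I$ and $C_j=\emptyset$ otherwise. Let $C=\bigcup_jC_j$. By (3), (4) and item 1 of Lemma 9.3,
$$\mu(C)\ge\rho/4-E/\eta\ge\rho/8.$$
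In particular $\rho\le8$, so item 3 of that lemma applies.

Let $Q_j=C_{j-1}\cup C_{j+1}$. The graph on $C$ in which every vertex of $C_j$ has neighborhood $Q_j$ belongs to $\mathcal L$. Therefore
$$\Delta(C)+\partial(C)\le\sum_{j\in I}\int_{C_j}\Big(\mu\big((N(u)\cap C)\triangle Q_j\big)+\sigma(N(u)\setminus C)\Big).$$
Replacing $N(u)$ by $P_j$ changes the integrand by at most $3\delta_j(u)$. We have $Q_j\subseteq P_j\cap C$, and $\mu\le\sigma$ on subsets of $U$. So after the replacement the integrand is at most $\sigma(P_j\setminus Q_j)$. Using (4) and the disjointness of $X_{j-1}$ and $X_{j+1}$, we obtain
$$\Delta(C)+\partial(C)\le3E+\sum_{j\in I}\mu(C_j)\big(\sigma(X_{j-1}\setminus C_{j-1})+\sigma(X_{j+1}\setminus C_{j+1})\big).$$

For $i\in I$ we have $\sigma(X_i\setminus C_i)\le3\mu(X_i\setminus Y_i)\le3E_i/s_i$. The coefficient of this term is $\mu(C_{i-1})+\mu(C_{i+1})$, which is at most $s_i$ by (3). These terms contribute at most $3E$ in total. The two remaining terms, for $i=a^--1$ and $i=a^++1$, contribute at most $3\eta\rho$ each by item 3. Hence
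$$\Delta(C)+\partial(C)\le6E+6\eta\rho<8\eta\rho=\theta\rho/8\le\theta\mu(C).$$
This contradicts the assumption that $U$ is a $\theta$-core. ∎

### 9.4 Choosing the starting vertices

The last step is Levin's work investment strategy (see [G17]).

**Theorem 9.5.** The property $\mathcal L$ has a one-sided $\varepsilon$-test with $O(\varepsilon^{-1}\log^3\varepsilon^{-1})$ queries.

*Proof.* For every power of two $\theta\in[\varepsilon/4,1]$, run Algorithm 4 with parameter $\theta$ from $\lceil K\theta/\varepsilon\rceil$ independently drawn vertices, where $K$ is a large constant. Reject if any run rejects. By Lemma 9.2, members of $\mathcal L$ are always accepted, and the expected number of queries is $O(\varepsilon^{-1}\log^3\varepsilon^{-1})$.

Suppose that $G$ is $\varepsilon$-far, and let $q_\theta=\mu(\{v:\theta(v)\ge\theta\})$. If $\theta(v)\ge\varepsilon/2$, then one of the listed parameters lies in $[\theta(v)/3,\theta(v)]$. Lemma 2.4 thus gives
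$$\varepsilon<\int_V\theta(v)\le\frac\varepsilon2+3\sum_\theta\theta q_\theta.$$
A vertex of score at least $\theta$ lies in a $\theta$-core. By Lemma 9.4, the probability that no run rejects is at most
$$\exp\Big(-\frac{cK}{\varepsilon}\sum_\theta\theta q_\theta\Big)\le e^{-cK/6},$$
which is at most $0.1$ for large $K$. Finally, stop and accept once the number of queries exceeds ten times our bound on its expectation. The rejection probability remains at least $0.8$. ∎

## A Probabilistic bounds

**Lemma A.1.** For $p\in[0,1]$ and an integer $B\ge1$,
$$\tfrac12\min\{1,Bp\}\le1-(1-p)^B\le\min\{1,Bp\}.$$
If $g$ is the number of independent trials up to and including the first success, each with success probability $p>0$, then $\Pr[2g\ge1/p]\ge1/2$.

*Proof.* The lower bound follows from $1-e^{-x}\ge\frac12\min\{1,x\}$ for $x\ge0$. The other two statements are union bounds. ∎

**Lemma A.2.** Let $D$ be the number of independent trials needed for $\ell\ge2$ successes, each with success probability $x>0$. Then $x/2\le\ell/D\le2x$, except with probability at most $2e^{-\ell/12}$.

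*Proof.* The number of successes in $\lfloor2\ell/x\rfloor$ trials has mean at least $3\ell/2$. By Chernoff's bound, it is smaller than $\ell$ with probability at most $e^{-\ell/12}$. The number of successes in $\lfloor\ell/(2x)\rfloor$ trials has mean at most $\ell/2$, and it reaches $\ell$ with probability at most $e^{-\ell/6}$. ∎

**Lemma A.3 (A special case of Finner's inequality [F92]).** Let $t\ge3$, and let $L_i$ for $i\in\mathbb Z_t$ be independent random variables. If each event $B_i$ is determined by $(L_i,L_{i+1})$, then
$$\Pr\Big[\bigcap_iB_i\Big]\le\prod_i\Pr[B_i]^{1/2}.$$
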